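\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\theoremstyle{remark}
\newtheorem{claim}{Claim}

\newcommand{\ent}{\mathbb Z}
\newcommand{\B}{\mathbb B}
\newcommand{\M}{\mathbb M}
\newcommand{\ex}{{\bf E}}
\newcommand{\pr}{{\bf Pr}}
\newcommand{\one}{{\bf 1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\p}{{\widehat p}}
\newcommand{\pplus}{{\p\,^+}}
\newcommand{\pminus}{{\p\,^-}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\Bin}{Bin}

\title{The optimal degree for strong-majority bootstrap percolation\\ on regular graphs}
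\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In $r$-majority bootstrap percolation, each vertex of a graph starts active with probability $p$, and a vertex becomes active once its active neighbours outnumber its inactive ones by $r$. Mitsche, P\'erez-Gim\'enez and Pra{\l}at found regular graphs of degree $O((r+\log(1/p))/p)$ on which all vertices become active with high probability. We prove that the least degree $d\equiv r\pmod 2$ for which this is possible is $(2+o(1))r/p$ as $p\to0$. If a success probability bounded away from zero is enough, we determine the infimum of the possible $p$ exactly, for every $d$ and $r$; it lies between $r/d$ and $r/(d-1)$. It follows that a conjecture of Rapaport, Suchan, Todinca and Verstra\"ete holds for $d=3,4$ and for no other degree.
\end{abstract}

\section{Introduction}
Let $G=(V,E)$ be a finite simple graph and $j$ a positive integer. In the \emph{bootstrap percolation} process $\B_j(G;A)$, the vertices of $A\subseteq V$ are \emph{active} at the start, and any vertex with at least $j$ active neighbours becomes active for good. The process \emph{disseminates} if it activates all of $V$. We write $\B_j(G;p)$ when $A$ contains each vertex independently with probability $p$. The model goes back to Chalupa, Leath and Reich~\cite{CLR}. For a sequence $G_n$ of graphs of increasing order, put
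\begin{align*}
\pplus&=\inf\{p:\text{a.a.s.\ the process on $G_n$ disseminates}\},\\
\pminus&=\sup\{p:\text{a.a.s.\ the process on $G_n$ does not disseminate}\},
\end{align*}
where a.a.s.\ means with probability tending to $1$ as $n\to\infty$.

\paragraph{Strong-majority model.}
The \emph{$r$-majority process} $\M_r(G;p)$ of Mitsche, P\'erez-Gim\'enez and Pra{\l}at~\cite{MPP} activates a vertex when it has at least $r$ more active than inactive neighbours. On a $d$-regular graph this is $\B_j(G;p)$ with $j=\lceil(d+r)/2\rceil$. If $d-r$ is odd, then $\M_r$ and $\M_{r+1}$ coincide. So, with no loss of generality, \emph{we assume throughout that $r\ge1$ and $d\equiv r\pmod 2$}, and we set
\[
j=\frac{d+r}2,\qquad k=\frac{d-r}2,\qquad q=1-p.
\]
Strict majority then corresponds to $r=1$ for odd $d$ and to $r=2$ for even $d$. Call a non-empty set of vertices \emph{stable} if each of its vertices has more than $k$ neighbours in it. The process disseminates if and only if $A$ meets every stable set.

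Majority rules have been studied on hypercubes and related graphs~\cite{BBM,CEGK} and on wheels~\cite{Kiwi}. For the random $d$-regular graph, Balogh and Pittel~\cite{BP} found the critical probability
\begin{equation}\label{eq:BP}
1-\inf_{0<y\le1}\frac{y}{\pr(\Bin(d-1,y)\ge k)}.
\end{equation}
Denote its value for strict majority by $\p(d)$. Rapaport, Suchan, Todinca and Verstra\"ete~\cite{RSTV} proposed that no regular graphs do better than random ones.
\begin{conj}[\cite{RSTV}]\label{conj}
For strict majority and $d\ge3$, every sequence of $d$-regular graphs has $\pminus\ge\p(d)$.
\end{conj}
They proved the case $d=3$. They also showed that strict majority a.a.s.\ fails to disseminate if $d<1/p$ for odd $d$, or $d<2/p$ for even $d$. The main theorem of~\cite{MPP} refutes the conjecture for large $d$. For small $p$, it gives a.a.s.\ dissemination on regular graphs of degree about
\[
\max\{4000\log(1/p),\,80r\}/p,
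\]
and it allows $p$ to be as small as $200(\log\log n)^{2/3}/(\log n)^{1/3}$ on $n^2$ vertices. We know of no later improvement of either the upper or the lower bound on the degree.

\paragraph{Notation and results.}
Logarithms are natural and $x_+=\max\{x,0\}$. For vertex sets $S,T$, let $e(S)$ be the number of edges inside $S$, $e(S,T)$ the number between $S$ and $T$, and $\partial S=e(S,V\setminus S)$. Let $\deg_S(u)$ be the number of neighbours of $u$ in $S$, and $\Gamma(S)$ the set of vertices with a neighbour in $S$. We use the inequalities of Chernoff, McDiarmid and Harris without further reference.

Let $P^+(d,r)$ and $P^-(d,r)$ be the infima of $\pplus$ and $\pminus$ over all sequences of $d$-regular graphs of increasing order. For $r\le d-2$, define
\[
\psi_{d,k}(x)=\ex\,(\Bin(d,x)-k)_+,\qquad
p^*(d,r)=1-\inf_{0<x\le1}\frac{dx^2}{2\psi_{d,k}(x)}.
\]
We will need that
\begin{equation}\label{eq:psi}
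\psi_{d,k}'(x)=d\,\pr(\Bin(d-1,x)\ge k)
\qquad\text{and}\qquad
dx-k\le\psi_{d,k}(x)\le\frac{d(d-1)x^2}{4k-2}.
\end{equation}
The last bound holds because $y(y-1)-(4k-2)(y-k)=(y-2k)(y-2k+1)\ge0$ for every integer $y$. Using it for all $x$, and the preceding bound at $x=1-r/d$, we obtain
\begin{equation}\label{eq:pstar}
\frac rd\le p^*(d,r)\le\frac r{d-1}.
\end{equation}

Our main result identifies the optimal constant for a.a.s.\ dissemination.

\begin{thm}\label{thm:main}
We have $P^+(d,r)=(2+o(1))\,r/d$ as $r/d\to0$. More precisely:
\begin{itemize}
\item[(i)] If $d\ge3r+6$, then there is a sequence of $d$-regular graphs with
\[
\pplus\le p^*(d-r,2r)\le\frac{2r}{d-r-1}.
\]
\item[(ii)] For every $\eps>0$ there are $\delta,c>0$ such that, if $r\le\delta d$ and $p\le(2-\eps)r/d$, then on every $d$-regular graph $G$ the process $\M_r(G;p)$ disseminates with probability at most $e^{-cd}$.
\end{itemize}
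\end{thm}

Conjecture~\ref{conj} concerns $\pminus$, and for this parameter the answer is exact.

\begin{thm}\label{thm:exact}
For all $r\le d-2$ we have $P^-(d,r)=p^*(d,r)$. In fact, fix $p\in(0,1)$. If $p<p^*(d,r)$, then on every $d$-regular graph of order $n$ the probability of dissemination is $e^{-\Omega(n)}$. If $p>p^*(d,r)$, then there are arbitrarily large $d$-regular graphs on which this probability is bounded away from $0$.
\end{thm}

The graphs behind Theorem~\ref{thm:main}(i) are very large. At the price of a constant factor in the degree, much smaller ones suffice.

\begin{thm}\label{thm:small}
There is an absolute constant $C$ such that, whenever $Cr/d\le p\le1$, there is a $d$-regular graph $G$ on at most $\exp(Cd\log^3d)$ vertices on which $\M_r(G;p)$ disseminates with probability at least $1-e^{-d/2}$.
\end{thm}

\begin{remark}\leavevmode
\begin{enumerate}
\item For strict majority and $p\to0$, the least degree that allows a.a.s.\ dissemination is therefore $(2+o(1))/p$. The logarithm in~\cite{MPP} is unnecessary, but the lower bound of~\cite{RSTV} is not attained either. For $p$ between about $r/d$ and $2r/d$, dissemination can have probability bounded away from $0$ on arbitrarily large graphs, and yet it is unlikely on every graph.
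\item For strict majority, Theorem~\ref{thm:small} gives a.a.s.\ dissemination on a sequence of regular graphs with $p=O((\log\log n)^3/\log n)$, where $n$ is the order. This is optimal up to a factor $O((\log\log n)^2)$. Indeed, suppose that $p\le1/10$ and dissemination has probability at least $1/2$. A disseminating set satisfies $j(n-|A|)\le dn/2$, so Markov's inequality gives $p\ge1/(2d+2)$. Some vertex must have $j$ neighbours in $A$, so $n2^dp^{d/2}\ge1/2$. Together these give $p=\Omega(\log\log n/\log n)$.
\item We do not determine $P^+(d,r)$ exactly for each fixed pair $(d,r)$. Its order is $\Theta(r/d)$ in the whole range, by~\eqref{eq:pstar} and Theorems~\ref{thm:main}(i) and~\ref{thm:exact}.
\end{enumerate}
\end{remark}

\begin{cor}\label{cor:conj}
Conjecture~\ref{conj} is true for $d\in\{3,4\}$ and false for every $d\ge5$.
\end{cor}
\begin{proof}[Proof (assuming Theorem~\ref{thm:exact})]
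Here $k=\lceil d/2\rceil-1$. Put $g(y)=\pr(\Bin(d-1,y)\ge k)$. By~\eqref{eq:BP} and~\eqref{eq:psi},
\[
\frac1{1-\p(d)}=\sup_{0<y\le1}\frac{g(y)}y,\qquad
\frac1{1-p^*(d,r)}=\sup_{0<x\le1}\frac{\int_0^xg(y)\,dy}{\int_0^xy\,dy}.
\]
If $k=1$, both suprema equal $d-1$. If $k\ge2$, then $g(y)/y\to0$ as $y\to0$. The second supremum is then attained at some $x>0$, where it is a weighted average of the non-constant function $g(y)/y$. Hence $p^*(d,r)<\p(d)$.
\end{proof}

\paragraph{Our graphs and methods.}
Our graphs are built from long tubes along which a front of activity travels. This is \emph{spatial coupling}, a technique from coding theory~\cite{KRU}. It was applied to cores of random graphs and hypergraphs in~\cite{HMU,Wal}, and $p^*$ is the analogue of the orientability threshold reached in~\cite{Wal}. Lemma~\ref{lem:recursion} adapts the potential argument of Yedla, Jian, Nguyen and Pfister~\cite{YJNP}. In those works the front starts from a specially prepared boundary, which a regular graph does not have. We start it from a rare event in a narrow neck instead. The idea of reserving about $r$ edges per vertex for distant connections, in order to destroy small stable sets, is taken from~\cite{MPP}.

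The lower bound in Theorem~\ref{thm:exact} is proved by an interpolation in the spirit of~\cite{GT,BGT}, carried out on an arbitrary fixed graph. It is a counterpart, for random vertex weights, of Ruozzi's Bethe lower bound~\cite{Ruo}. Theorem~\ref{thm:main}(ii) uses a container lemma in the tradition of~\cite{KW,Sap}; see~\cite{CDFKPY} for a related count of connected sets in expanders.

\paragraph{Organization of the paper.}
Section~\ref{sec:interpolation} contains the interpolation. Section~\ref{sec:fronts} analyses the tubes and completes the proof of Theorem~\ref{thm:exact}. In Section~\ref{sec:rings} we join tubes into rings and prove Theorems~\ref{thm:main}(i) and~\ref{thm:small}. Section~\ref{sec:droplets} proves Theorem~\ref{thm:main}(ii), and does not depend on the other three.

\section{Interpolation}\label{sec:interpolation}
A set $S$ with $e(S)>k|S|$ contains a stable set, since deleting a vertex of degree at most $k$ preserves this inequality. In this section we find such a set among the initially inactive vertices of any regular graph.

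\begin{prop}\label{prop:bethe}
For every $d$-regular graph $G$ of order $n$, every $p\in(0,1)$ and every $x\in[0,1]$,
\[
\ex\max_{S\subseteq V\setminus A}\big(e(S)-k|S|\big)\ \ge\ n\big(q\psi_{d,k}(x)-dx^2/2\big).
\]
\end{prop}
\begin{proof}
For a graph $H$ on $V$ and $h\in\ent^V$, put
\[
F_h(S)=e_H(S)+\sum_{v\in S}h(v),\qquad \Phi(H,h)=\max_{S\subseteq V}F_h(S).
\]
The maximum in the statement is $\Phi(G,h_0)$, where $h_0=-k$ outside $A$ and $h_0=-d-1$ on $A$. If $h\le h'$, and $S$ and $S'$ maximise $F_h$ and $F_{h'}$ respectively, then
\[
F_{h'}(S\cup S')-F_{h'}(S')\ge F_h(S)-F_h(S\cap S')\ge0.
\]
Hence the property that some maximiser contains a given vertex is increasing in $h$. As all values are integers, this property holds for $u$ exactly when $\Phi(H,h+\one_u)=\Phi(H,h)+1$.

\begin{claim}
Let $h$ be random with independent bounded coordinates, and let $uv$ be a non-edge of $H$. There are $y,y'\in[0,1]$ with $y+y'=2x$ such that, for Bernoulli variables $\xi,\xi'$ with means $y,y'$, independent of each other and of $h$,
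\[
\ex\,\Phi(H+uv,h)\ge\ex\,\Phi(H,h+\xi\one_u+\xi'\one_v)-yy'.
\]
\end{claim}
Let $X$ be the event that some maximiser for $(H,h)$ contains $u$, and $Y$ the event that some maximiser for $(H,h+\one_u)$ contains $v$. Let $a$ and $b$ be their probabilities. On $X\cap Y$ we have $\Phi(H,h+\one_u+\one_v)=\Phi(H,h)+2$. So some maximiser for $(H,h)$ contains both $u$ and $v$, and adding the edge $uv$ raises $\Phi$ by one. Both events are increasing, so $\pr(X\cap Y)\ge ab$. On the other hand, adding first $\xi\one_u$ and then $\xi'\one_v$ raises $\Phi$ by at most $\xi\one_X+\xi'\one_Y$. The two sides in the claim thus differ by at least
\[
ab-ya-y'b+yy'=(a-y')(b-y).
\]
If $a+b\ge2x$, choose $y'\le a$ and $y\le b$ with sum $2x$. Otherwise choose $y'\ge a$ and $y\ge b$ with sum $2x$. This proves the claim.

Starting from $(G,h_0)$, use the claim to remove the edges one by one; the coordinates of $h$ stay independent. Each vertex $v$ receives a vector $y_v\in[0,1]^d$ of means, one for each incident edge, and the average of all these entries is $x$. For $y\in[0,1]^d$, let $\Psi(y)=\ex(\xi_1+\dots+\xi_d-k)_+$, where the $\xi_i$ are independent Bernoulli variables with means $y_i$. For the two means on an edge we have $-yy'=(y^2+y'^2)/2-2x^2$. Therefore
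\[
\ex\,\Phi(G,h_0)\ge\sum_{v\in V}\Theta(y_v)-dnx^2,\qquad\text{where}\quad\Theta(y)=q\Psi(y)+\frac12\sum_{i=1}^dy_i^2.
\]
If $y_1+y_2$ and the other entries are held fixed, then $\Theta(y)$ equals a constant minus $(1-q\gamma)y_1y_2$, where $\gamma=\pr(\xi_3+\dots+\xi_d=k-1)$. Since $q\gamma<1$, among vectors with a given average $\bar y$ the symmetric function $\Theta$ is minimised by the constant vector. Its value there is $q\psi_{d,k}(\bar y)+d\bar y^2/2$, which is convex in $\bar y$ by~\eqref{eq:psi}. So $\sum_v\Theta(y_v)\ge n(q\psi_{d,k}(x)+dx^2/2)$, as required.
\end{proof}

\section{Travelling fronts}\label{sec:fronts}
In this section we construct graphs in which activity passes from layer to layer with summable failure probabilities. We begin with the recursion that governs the front. Call a polynomial $f$ \emph{admissible} if it is a non-decreasing map from $[0,1]$ to $[0,1]$, $f(0)=f'(0)=0$, and
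\[
\lambda(f):=\sup_{0<x\le1}\frac2{x^2}\int_0^xf(y)\,dy<1.
\]

\begin{lem}\label{lem:recursion}
Let $f$ be admissible. There is $\eps>0$ such that, for every sufficiently large $w$, there is an integer $t_0$ with the following property. For each $i\in\ent$, let $\pi_i$ be a distribution on $\{i':1\le|i-i'|\le w\}$ within total variation distance $\eps$ of the uniform one. Suppose that numbers $z_i^t\in[0,1]$, $t\ge0$, satisfy
\[
z_i^t=0\quad(i\le0),\qquad z_i^{t+1}\le f\Big(\sum_{i'}\pi_i(i')z_{i'}^t\Big)\quad(i\ge1).
\]
Then $z_i^t\le\exp(-2^m)$ for all integers $m\ge1$, $t\ge t_0m$ and $i\le w+1$.
\end{lem}
\begin{proof}
Fix $C\ge1$ such that $f$ is $C$-Lipschitz and $f(y)\le Cy^2$. For $\eps\le1/(9C)$, let
\[
g(y)=\big(f(\min\{1,y+2\eps\})-\eps\big)_+.
\]
This function vanishes on $[0,\eps]$ and is at most $\min\{9Cy^2,f(y)+2C\eps\}$. Hence $\lambda(g)<1$ if $\eps$ is small. Let $\omega$ be the uniform distribution on $\{\pm1,\dots,\pm w\}$, where $w>C/(1-\lambda(g))$.

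Define $u^t_i=0$ for $i\le0$. For $i\ge1$, define $u_i^0=1$ and $u_i^{t+1}=g((\omega*u^t)_i)$. By induction, $u_i^t$ is non-increasing in $t$ and non-decreasing in $i$. Put $u=\lim_tu^t$, $y=\omega*u$ and $a=\lim_{i\to\infty}u_i$. Then $u_i\le g(y_i)$ and $0\le y_i-y_{i-1}\le a/(2w)$ for all $i$.

Suppose that $a>0$. Let $I,I',\xi$ be independent, where $I$ and $I'$ have distribution function $i\mapsto u_i/a$ and $\xi$ has law $\omega$. Since $I+\xi-I'$ is symmetric,
\[
\frac{a^2}2\le a^2\,\pr(I'\le I+\xi)=\sum_i(y_i-y_{i-1})u_i\le\sum_i(y_i-y_{i-1})g(y_i)\le\int_0^ag+\frac{Ca^2}{2w}<\frac{a^2}2.
\]
This contradiction shows that $u=0$. As $g$ vanishes near $0$, there is $T$ with $u_1^t=0$ for all $t\ge T$.

The numbers $\zeta_i^t=(z_i^t-\eps)_+$ satisfy $\zeta_i^{t+1}\le g((\omega*\zeta^t)_i)$. Comparing them with translates of $u^t$ shows, by induction on $i$, that $z_i^t\le\eps$ whenever $t\ge Ti$. So from time $T(w(m+1)+1)$ on we have $Cz_i^t\le1/e$ for all $i\le w(m+1)+1$. Each further step squares the bound on $Cz_i^t$, at the cost of $w$ indices. After $m$ steps we obtain the lemma.
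\end{proof}

\subsection{The random tube}
Fix $b$ \emph{types} of vertices, with degrees $d_1,\dots,d_b\le d$, and put $\Delta=\sum_\tau d_\tau$. Given integers $w$ and $L\ge N$ and a real $\eta>0$, we take layers indexed by $i\in\ent_L$. Write $|i|$ for the cyclic distance from $i$ to $0$, and set
\[
\nu_i=\lceil N(1+\eta)^{|i|}\rceil,\qquad N_i=\sum_{1\le|i-i'|\le w}(\nu_i+\nu_{i'}).
\]
Layer $i$ has $N_i$ vertices of each type $\tau$, each carrying $d_\tau$ half-edges. Pair the half-edges uniformly at random, subject to having exactly $\Delta(\nu_i+\nu_{i'})$ pairs between layers $i$ and $i'$ whenever $1\le|i-i'|\le w$. The \emph{tube} $H$ is the simple graph obtained by merging parallel edges.

A \emph{rule} consists of a probability $p\ge0$ of being initially active, and a threshold $j_\tau\ge1$ for each type. A vertex of type $\tau$ becomes active when it has $j_\tau$ active neighbours in $H$. The rule is \emph{admissible} if $k_\tau:=d_\tau-j_\tau\ge2$ for all $\tau$, and the polynomial
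\[
f(y)=q\sum_\tau\frac{d_\tau}\Delta\pr(\Bin(d_\tau-1,y)\ge k_\tau)
\]
is admissible. By~\eqref{eq:psi}, the condition on $f$ amounts to
\begin{equation}\label{eq:admissible}
\sup_{0<x\le1}\frac{2q}{\Delta x^2}\sum_\tau\psi_{d_\tau,k_\tau}(x)<1.
\end{equation}

\begin{lem}\label{lem:tube}
Fix an admissible rule. Choose $w$ sufficiently large, then $\eta$ sufficiently small, and then $N$ sufficiently large. There are integers $\ell_i=O(\log\log\nu_i)$ such that, for every $L\ge N$ and every $i$, the following event $E_i$ has probability at least $1-\nu_i^{-1/2}$ over $H$ and $A$: if layers $i-w,\dots,i-1$ are declared active, then the process run in layers $i,\dots,i+\ell_i$ activates all of layer $i$.
\end{lem}
\begin{proof}
The distributions $\pi_i(i')=(\nu_i+\nu_{i'})/N_i$ are as close to uniform as we wish, so Lemma~\ref{lem:recursion} applies. Write $\nu=\nu_i$, and put $t=t_0\lceil\log_2(2\log\nu)\rceil$ and $\ell_i=w(t+1)$. Asymptotic notation in this proof refers to $\nu\to\infty$, uniformly in $i$ and $L$.

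Fix a vertex $v$ of layer $i$, of type $\tau$. Reveal one by one, in breadth-first order, the pairs at all vertices within distance $t$ of $v$. This takes at most $M=d^{t+2}=\nu^{o(1)}$ steps, and every layer met has $\nu^{1+o(1)}$ vertices. Given the previous steps, two unpaired half-edges in layers $a\ne a'$ are paired with probability at most
\begin{equation}\label{eq:pair}
\frac{\Delta(\nu_a+\nu_{a'})}{(\Delta N_a-M)(\Delta N_{a'}-M)},
\end{equation}
by symmetry within layers. Call a step a \emph{collision} if it leads to a vertex already seen. By~\eqref{eq:pair}, the probability of two or more collisions is at most $\nu^{-2+o(1)}$.

The \emph{branch} of a half-edge at $v$ is what is seen by exploring to the same depth through that half-edge alone. It is \emph{clean} if this exploration has no collision. Compare it with the branching process in which a child of a vertex in layer $a$ independently picks a layer according to $\pi_a$ and a type $\sigma$ with probability $d_\sigma/\Delta$, and has $d_\sigma-1$ children. By~\eqref{eq:pair}, each clean outcome, with its layers, types and initial states, has probability at most $(1+\nu^{-1+o(1)})^M\le2$ times its probability in the branching process.

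In the branching process, consider the probability that the root of a tree of given height is not activated by its descendants, when the layers before $i$ are declared active. A vertex of type $\sigma$ fails only if it is initially inactive and at least $k_\sigma$ of its children fail. So these probabilities satisfy the recursion of Lemma~\ref{lem:recursion}, with layer $i$ in position $1$. At height $t$ they are at most $\nu^{-2}$ for every layer adjacent to layer $i$. Hence, with probability at least $1-2d\nu^{-2}$, every clean branch activates its root.

If there is at most one collision, then the explored multigraph has at most one cycle. At least $d_\tau-2\ge j_\tau$ branches are then clean and disjoint. Thus $v$ stays inactive with probability at most $\nu^{-2+o(1)}$. A union bound over the $O(\nu)$ choices of $v$ finishes the proof.
\end{proof}

Note that $\sum_i\nu_i^{-1/2}=O(N^{-1/2})$ uniformly in $L$. We also need a way to restore regularity. Given a graph $H$ of maximum degree at most $d$, take $2d$ disjoint copies of it, and place a $(d-\deg_Hv)$-regular graph on the $2d$ copies of each vertex $v$. We call the resulting $d$-regular graph a \emph{completion} of $H$. The process $\B_j$ disseminates on it whenever it does so on each copy of $H$ separately.

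\begin{proof}[Proof of Theorem~\ref{thm:exact}]
If $p<p^*(d,r)$, then some $x$ makes the bound in Proposition~\ref{prop:bethe} positive and linear in $n$. Changing the state of one vertex changes the maximum there by at most $d$. By McDiarmid's inequality, the maximum is positive with probability $1-e^{-\Omega(n)}$, and then $A$ misses a stable set.

Now let $p>p^*(d,r)$, and suppose first that $k\ge2$. Use a single type, with degree $d$ and threshold $j$. Condition~\eqref{eq:admissible} says exactly that $p>p^*(d,r)$. Fix $N$ so that $\sum_i\nu_i^{-1/2}\le1/2$. By averaging, for each $L$ there is a tube $H$ for which all the events $E_i$ hold with probability at least $1/2$ over $A$. The number $s$ of vertices in layers $0,\dots,w-1$ does not depend on $L$. By the Harris inequality, with probability at least $p^s/2$ these vertices are all initially active and all $E_i$ hold. The layers then become active one after another. On a completion of $H$, dissemination has probability at least $(p^s/2)^{2d}$, however large $L$ is.

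If $k=1$, then $q<1/(d-1)$ by~\eqref{eq:pstar} and the proof of Corollary~\ref{cor:conj}, and dissemination means that $A$ meets every cycle. In the $d$-regular configuration model, the expected number of cycles of length $\ell$ is at most $(d-1)^\ell$, and the graph is simple with probability bounded away from $0$. So there are arbitrarily large $d$-regular graphs with $\sum_Zq^{|Z|}=O(1)$, where the sum is over all cycles $Z$. By the Harris inequality, they disseminate with probability at least $\prod_Z(1-q^{|Z|})=\Omega(1)$.
\end{proof}

\section{Rings of relays}\label{sec:rings}
A tube starts on its own only with small probability. In this section we join many tubes so that one successful start activates them all.

Let $H$ have maximum degree at most $d$. Let $T$ (the \emph{tip}) and $B$ (the \emph{body}) be disjoint sets of vertices such that $|B|\ge d|T|$ and all vertices of $B$ have degree less than $d$. We call $H$ a \emph{$(\sigma,\theta)$-relay} if
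\begin{itemize}
\item[(R1)] with probability at least $\sigma$, the process $\B_j(H;p)$ activates $B$; and
\item[(R2)] if each $u\in T$ is given $d-\deg_Hu$ additional active neighbours, then the process activates all of $H$ with probability at least $1-\theta$.
\end{itemize}

\begin{lem}\label{lem:ring}
Given a $(\sigma,\theta)$-relay on $n$ vertices and an integer $M\ge2$, there is a $d$-regular graph $G$ on $2dMn$ vertices such that $\M_r(G;p)$ fails to disseminate with probability at most $2d\big((1-\sigma)^M+M\theta\big)$.
\end{lem}
\begin{proof}
Arrange $M$ copies of $H$ in a cycle. Join each tip vertex $u$ of each copy to $d-\deg_Hu$ body vertices of the preceding copy, using no body vertex twice. Suppose that the event in (R1) holds for some copy, and that the event in (R2) holds for all copies. Then, going once around the cycle, every copy becomes active. Let $G$ be a completion of this graph.
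\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i)]
Fix $p>p^*(d-r,2r)$. Take a tube with $b-1$ types of degree $2k$ and one type of degree $2k-1$. We consider two rules on it.

The \emph{unaided} rule has initial probability $p$ and all thresholds equal to $j$. Here $k_\tau\ge k-r-1\ge2$. As $b\to\infty$, the supremum in~\eqref{eq:admissible} tends to $q/(1-p^*(d-r,2r))<1$. We fix $b$ so large that this rule is admissible.

The \emph{aided} rule has no initially active vertices and thresholds $d_\tau-k$, so $k_\tau=k$. By~\eqref{eq:psi}, the supremum in~\eqref{eq:admissible} is at most
\[
\sum_\tau\frac{d_\tau}\Delta\cdot\frac{d_\tau-1}{2k-1}<1.
\]
So this rule is admissible too. Its events $E_i$ depend only on $H$.

Fix $w,\eta,N$ so that Lemma~\ref{lem:tube} applies to both rules and $\sum_i\nu_i^{-1/2}\le1/8$. Take $L_1>2w$ so large that $\ell_i\le\max\{|i|,L_1\}/2$ for all $i$ and both rules. Take $L$ much larger than $L_1$, and put $\theta=2\sum_{|i|>L_1}\nu_i^{-1/2}$. By Markov's inequality, the following three properties fail with probabilities at most $1/8$, $1/4$ and $1/2$, so some tube $H$ has them all:
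\begin{itemize}
\item[(a)] all aided events $E_i$ hold;
\item[(b)] with probability at least $1/2$ over $A$, all unaided events $E_i$ hold;
\item[(c)] with probability at least $1-\theta$ over $A$, all unaided events $E_i$ with $|i|>L_1$ hold.
\end{itemize}
Let $R$ be the union of layers $-w,\dots,-1$, and put $H'=H-R$. Let $T$ consist of the remaining layers with $|i|\le2L_1$, and let $B$ be layer $\lfloor L/2\rfloor$. Then $|B|\ge d|T|$ for large $L$, and all degrees are at most $2k<d$.

Let $s$ be the number of vertices in layers $0,\dots,w-1$. The unaided events with $w\le i\le L/2$ do not involve $R$. By (b) and the Harris inequality, $H'$ satisfies (R1) with $\sigma=p^s/2$.

For (R2), give the tip vertices their additional active neighbours. Consider $u\in T$, of type $\tau$, and suppose that at least $d_\tau-k$ of its neighbours in $H$ are active or lie in $R$. Then the number of active neighbours it really has is at least
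\[
(d_\tau-k-\deg_Ru)+(d-\deg_{H'}u)\ge d-k=j.
\]
So within $T$ the real process dominates the aided process on $H$ with $R$ declared active. By (a), layers $0,\dots,L_1$ become active in turn. If the event in (c) occurs, then so do the layers with $L_1<i<L-L_1$, since their events do not involve $R$. Finally, (a) takes care of layers $L-L_1,\dots,L-w-1$. Hence $H'$ is a $(\sigma,\theta)$-relay.

Now $\sigma$ does not depend on $L_1$ or $L$, while $\theta\to0$ as $L_1\to\infty$. Choosing first $M$ and then $L_1$ large in Lemma~\ref{lem:ring}, we get arbitrarily large $d$-regular graphs with arbitrarily small failure probability. Let $p$ decrease to $p^*(d-r,2r)$ along the sequence. The second inequality in the statement is~\eqref{eq:pstar}.
\end{proof}

\subsection{A relay of polynomial size}
For Theorem~\ref{thm:small} we use two known results. First, by Friedman's theorem~\cite{Fri}, for every large $n$ there is a $2000$-regular graph on $n$ vertices whose non-trivial eigenvalues are at most $100$ in absolute value. Replace each vertex by $r$ twins and take the bipartite double cover. With $m=2000r$, the expander mixing lemma shows that we obtain an $m$-regular bipartite graph, with $rn$ vertices on each side, in which
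\begin{equation}\label{eq:mixing}
e(X,Y)\le\frac m{10}\sqrt{|X||Y|}
\end{equation}
for all sets $X,Y$ on opposite sides with at most $rn/20$ vertices each.

Second, suppose that $n$ events of probability at most $\alpha<\beta$ are determined by independent variables, each of which affects at most $d$ of the events. Then at least $\beta n$ of the events occur with probability at most $\exp(-D(\beta\|\alpha)n/d)$, where $D$ is the binary relative entropy~\cite[Theorem~1.1]{GLSS}.

\begin{proof}[Proof of Theorem~\ref{thm:small}]
Take $C$ large; note that $d\ge Cr$. Put $J=\lceil4\log d\rceil$, $n_0=\lceil10Jd/r\rceil$ and $L=d^5$. The graph $H$ has layers $V_1,\dots,V_L$ with $|V_i|=r\min\{n_0+i,d^3\}$, and two kinds of edges.
\begin{itemize}
\item The \emph{light} edges between $V_i$ and $V_{i+1}$ form the above expander with sides of size $|V_{i+1}|$, after deleting at most $r$ vertices from the first side.
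\item The \emph{heavy} edges join each vertex of $V_i$ to $k-m$ vertices of $V_{i+J}$, spread as evenly as possible. Since $|V_{i+J}|\le(1+r/d)|V_i|$, each vertex of $V_{i+J}$ receives between $k-m-r$ and $k-m$ of them.
\end{itemize}
Every vertex has at most $k$ neighbours in later layers and at most $k$ in earlier ones.

For $i\le L-J$, call $V_i$ \emph{good} if all but at most $|V_i|/20$ of its vertices have at least $m+2r$ neighbours in $A\cap V_{i+J}$. We have $k-m\ge d/4$ and $m+2r\le pd/8$, so a given vertex fails this test with probability at most $e^{-pd/32}$. By the second result above, $V_i$ is good with probability at least $1-\exp(-|V_i|/d)$.

\begin{claim}
If $J<i\le L-2J$, all layers before $V_i$ are active, and $V_i,\dots,V_{i+J-1}$ are good, then $V_i$ becomes active.
\end{claim}
Let $X_a$ be the set of vertices of $V_a$ that are never activated. For $i\le a<i+J$, each vertex of $V_a$ has at least $k-m-r=j-(m+2r)$ active neighbours in $V_{a-J}$. By goodness, $|X_a|\le|V_a|/20$. Moreover, a vertex of $X_a$ has at least $2m-r$ light neighbours, of which fewer than $m+2r$ are ever active. So at least $m/2$ of them lie in $X_{a-1}\cup X_{a+1}$. If $i\le a\le i+J-2$ and $X_a\ne\emptyset$, then~\eqref{eq:mixing} gives
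\[
5\sqrt{|X_a|}\le\sqrt{|X_{a-1}|}+\sqrt{|X_{a+1}|}.
\]
Since $X_{i-1}=\emptyset$, a non-empty $X_i$ would force $|X_{i+J-1}|\ge16^{J-1}>rd^3$, which is impossible. This proves the claim.

Let $T$ consist of the first $d^3$ and the last $2J$ layers, and let $B$ consist of the rest, so that $|B|\ge d|T|$. The first $J$ layers have at most $12J^2d$ vertices, $p\ge1/d$, and all layers $V_1,\dots,V_{L-J}$ are good with probability at least $1-d^5e^{-10J}\ge1/2$. By the claim and the Harris inequality, (R1) holds with $\sigma=\frac12d^{-12J^2d}$.

In the setting of (R2), a layer of the tip becomes active as soon as all earlier layers are, because its vertices then have at most $k$ inactive neighbours. Together with the claim, this gives (R2) with $\theta=d^5e^{-d^2}$. Now apply Lemma~\ref{lem:ring} with $M=\lceil d/\sigma\rceil=\exp(O(d\log^3d))$.
\end{proof}

\section{Droplets and blocked sets}\label{sec:droplets}
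In this section we prove Theorem~\ref{thm:main}(ii). We select a family of disjoint dense sets of vertices. Dissemination requires that none of them is blocked by a stable subset that avoids $A$. It also requires that a large droplet of activity forms at one of them. We show that, for each set, blocking is far more likely than the formation of a droplet.

Fix $0<\eps<1/10$ and a $d$-regular graph $G$. By monotonicity and a rescaling of $\eps$, we may assume that $p=(2-10\eps)r/d$. We assume that $r\le\delta d$ with $\delta$ sufficiently small. In particular, $d$ is large and $k\ge d/3$.

Call $S\subseteq V$ \emph{dense} if $e(S)>(k+\eps r)|S|$. The set $V$ is dense. A set $S$ that is minimal among dense sets is connected, and satisfies
\begin{equation}\label{eq:minimal}
|S|>2k,\qquad\partial S<r|S|,\qquad e(S)-e(S\setminus T)\ge(k+\eps r)|T|\quad\text{for all }T\subseteq S.
\end{equation}
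Put $K(S)=d+r|S|/d$.

\subsection{Containers}
Say that $D$ is \emph{attached} to $S$ if every vertex of $D$ can be reached from $S$ by jumps of length at most $3$ that all land in $D$. For a real $m\ge1$, an \emph{$m$-droplet at $S$} is a set $D$ attached to $S$ such that
\begin{itemize}
\item[(D1)] $|D|\le d^3m$ and $\partial D\le d^2m$;
\item[(D2)] for some set $Z$ with $|Z|\le dm$ and some ordering of $D$, each $u\in D$ has at least $d/8$ neighbours that lie in $Z$ or precede $u$ in $D$.
\end{itemize}

\begin{lem}\label{lem:containers}
If $|S|\le d^3m$, then there is a family $\cC$ of at most $\exp(m\log^4d)$ sets such that every $m$-droplet $D$ at $S$ is contained in some $C\in\cC$ with $|C\setminus D|\le133dm$.
\end{lem}
\begin{proof}
Put $\ell=\lceil20\log d\rceil$, and let $R$ contain each vertex independently with probability $\alpha=16\ell/d$. Fix a droplet $D$ and its set $Z$; we may assume that $Z\subseteq\Gamma(D)$. Put $Y=D\cup Z$, so $\partial Y\le2d^2m$.

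For $u\in D$, let $\Gamma^-(u)$ be the set of neighbours described in (D2). Call $u$ \emph{bad} if $|\Gamma^-(u)\cap R|<\ell$. This has probability at most $e^{-\ell/4}\le d^{-5}$, so the number $\beta$ of bad vertices has mean at most $m/d^2$. Form $F_0$ by taking $\ell$ vertices from $\Gamma^-(u)$ for each bad $u$, and set
\[
F=(Y\cap R)\cup F_0,\qquad C=\{u\in V:\deg_F(u)\ge\ell\}.
\]
Then $F\subseteq Y$ and $D\subseteq C$. Since $\ell|C\setminus Y|\le e(F,V\setminus Y)$, we have
\[
\ex|C\setminus Y|\le\alpha\,\partial Y/\ell+d\,\ex\beta\le33dm.
\]

Next we recover $F$ from $R$ by asking about one vertex at a time, breaking ties by a fixed order. If some unasked vertex of $R$ is adjacent to a vertex already found in $F$, we ask about it and guess that it is in $F$. Otherwise we ask about an unasked vertex within distance $5$ of $S$ or of a vertex already found, and guess that it is not in $F$. We stop when there is no such vertex. Every vertex of $D$ has a neighbour in $F$, every vertex of $F$ is in or adjacent to $D$, and $D$ is attached to $S$. Hence all of $F$ is found. The number of questions is at most $d^6(|S|+|F|)\le3d^9m$.

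There are at most $e(Y\cap R,R\setminus Y)+d|F_0|$ wrong positive guesses. A wrong negative guess concerns either a vertex of $F_0$, or the first vertex found in a component of $G[Y\cap R]$. Each such component meets $Z$ or contains a bad vertex, as one sees by considering its earliest vertex. So the expected number of wrong guesses is at most
\[
\alpha^2\partial Y+\alpha|Z|+(1+(d+1)\ell)\,\ex\beta\le600\ell^2m.
\]
By Markov's inequality, with probability at least $1/2$ there are at most $2400\ell^2m$ wrong guesses and $|C\setminus Y|\le132dm$. In that case $|C\setminus D|\le133dm$.

For fixed $R$, the positions of the wrong guesses in the sequence of questions determine $F$, and hence $C$. So each $R$ defines a family of $\exp(O(m\log^3d))$ sets, which serves any given droplet with probability at least $1/2$. Finally, each droplet can itself be identified by at most $3d^9m$ such membership questions, so there are at most $2^{3d^9m}$ droplets. The union of the families from $\lceil3d^9m\rceil+1$ independent choices of $R$ therefore serves all droplets with positive probability.
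\end{proof}

\subsection{Blocking and nucleation}
Call $S$ \emph{blocked} if $S\setminus A$ contains a stable set. This event depends only on $A\cap S$.

\begin{lem}\label{lem:block}
Let $0<\gamma\le1$, and let $\delta$ be sufficiently small in terms of $\eps$ and $\gamma$. Then every minimal dense set $S$ is blocked with probability at least $e^{-\gamma K(S)}$.
\end{lem}
\begin{proof}
Write $s=|S|$ and $K=K(S)$, and put $\beta=\gamma\eps/128$, $\tau=\lceil\beta d\rceil$ and $m=20K/d$. With probability at least $1/2$ we have $|A\cap S|\le4rs/d$. Fix such an $A$. We let the process invade $S$ from outside, but we withdraw a vertex from $A$ once it has helped $\tau$ times. Formally, for $T\subseteq S$ put
\[
A_T=\{a\in A\cap S:\deg_T(a)<\tau\},\qquad S_T=S\setminus(T\cup A_T).
\]
Start with $T=\emptyset$. While some $u\in S_T$ has at most $k$ neighbours in $S_T$, add it to $T$.

When $u$ is added, it has at most $k+\deg_{A_T}(u)$ neighbours in $S\setminus T$. Each $a\in A\cap S$ is counted in these bounds at most $\tau$ times. Hence the final set $T$ satisfies
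\[
e(S)-e(S\setminus T)\le k|T|+\tau|A\cap S|.
\]
By~\eqref{eq:minimal}, $|T|\le8\beta s/\eps\le s/16$. So $S_T$ is non-empty, and therefore stable.

Each $u\in T$ has at least $j>d/2$ neighbours that lie outside $S$, lie in $A\cap S$, or were added before it. Thus $d|T|/2\le e(T)+\partial S+d|A\cap S|$, which gives $\partial T\le10dK$. Let $X$ be the set of vertices of $S$ with at least $d/4$ neighbours outside $S$, so $|X|\le4K$. Then $D=T\setminus X$ is an $m$-droplet at $S$, with $Z=X\cup(A\cap S)$. Let $C$ be its container from Lemma~\ref{lem:containers}, and put
\[
W=\{u\in V:\deg_{C\cup X}(u)\ge\tau\}.
\]
Since $T\subseteq C\cup X$, the stable set $S_T$ avoids $A\setminus W$. Moreover,
\[
|W|\le|T|+\frac{\partial T+d(|C\setminus D|+|X|)}\tau\le\frac{8\beta s}\eps+\frac{2700K}\beta.
\]
As $p\le2r/d\le2\delta$, this gives $p|W|\le\gamma K/4$ for small $\delta$.

The set $W$ is determined by $C$, so there are at most $\exp(m\log^4d)\le e^{\gamma K/4}$ possibilities for it. Consequently there is a fixed $W$ with $p|W|\le\gamma K/4$ such that, with probability at least $\frac12e^{-\gamma K/4}$, some stable subset of $S$ avoids $A\setminus W$. Independently of this, $A\cap W=\emptyset$ with probability at least $e^{-\gamma K/2}$. The lemma follows, since $K\ge d$ is large.
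\end{proof}

For $D\subseteq V$, put
\[
b(D)=\sum_{a\in A}\min\{\deg_D(a),k\}.
\]
Let $\cN(S)$ be the event that there is a set $D$ attached to $S$, with $|D|\ge|S|/4$, such that
\begin{itemize}
\item[(N1)] in some ordering of $D$, each $u\in D$ has at least $j$ neighbours that lie in $A$ or precede $u$;
\item[(N2)] $b(D)\ge(1-3\eps)r|D|$.
\end{itemize}
Typically $b(D)$ is about $pk|D|$ when $\partial D$ is small. This is below $r|D|$ when $p<2r/d$, which is the source of the constant $2$.

\begin{lem}\label{lem:nucleate}
Every minimal dense set $S$ satisfies $\pr(\cN(S))\le\exp(-\eps^2K(S)/50)$.
\end{lem}
\begin{proof}
Suppose that $D$ witnesses $\cN(S)$, and write $b=b(D)$. By (N1), $d|D|/2\le e(D)+\sum_{a\in A}\deg_D(a)$, and so $\partial D\le6b$. By (N2), $r|D|\le2b$.

Build a set $U\subseteq D$ greedily, adding a vertex as long as some vertex of $D$ has at least $d/8$ neighbours in $A\setminus\Gamma(U)$. The first vertex in the ordering of $D$ qualifies at the start, so $U\ne\emptyset$. Also $|A\cap\Gamma(U)|\ge d|U|/8$. At the end, (D2) holds with $Z=\Gamma(U)$. Hence $D$ is an $m$-droplet at $S$ for
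\[
m=\max\{|U|,\lceil6b/d^2\rceil\}.
\]
Furthermore, $K(S)\le d+8b/d\le3dm$, and in particular $|S|\le d^3m$. Let $C$ be the container of $D$ from Lemma~\ref{lem:containers}, so $|C|\le d^2m$. We show that $C$ undergoes one of two unlikely events.

Suppose first that $m=|U|$. Then $C$ has size at most $d^2m$ and contains a set $U$ of size $m$ with $|A\cap\Gamma(U)|\ge dm/8$. For given $m$ and $C$, this has probability at most
\[
(ed^2)^m\,2^{dm}\,p^{dm/8}\le e^{-dm}.
\]

Otherwise $m=\lceil6b/d^2\rceil\ge2$, so $b\ge d^2m/12$. Define $\mu(C)=p\sum_{u\in V}\min\{\deg_C(u),k\}$, which is the mean of $b(C)$ for a fixed set $C$. By (N2) and the choice of $p$, we have $pk|D|\le(1-5\eps)r|D|\le(1-2\eps)b$. Thus
\[
\mu(C)\le p\big(k|D|+\partial D+d|C\setminus D|\big)\le(1-2\eps)b+134pd^2m\le(1-\eps)b,
\]
provided that $\delta$ is small. Since $b(C)\ge b$, it follows that
\[
b(C)\ge t:=\max\{\mu(C)/(1-\eps),\,d^2m/12\}.
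\]
For given $m$ and $C$, the variable $b(C)$ is a sum of independent terms in $[0,k]$, with mean at most $(1-\eps)t$. By the Chernoff bound, it reaches $t$ with probability at most $\exp(-\eps^2t/(2k))\le\exp(-\eps^2dm/12)$.

Summing over the containers and over the integers $m\ge K(S)/(3d)$, we get
\[
\pr(\cN(S))\le\sum_{m\ge K(S)/(3d)}2\exp\big(m\log^4d-\eps^2dm/12\big)\le\exp(-\eps^2K(S)/50).\qedhere
\]
\end{proof}

Go through the minimal dense sets in order of increasing size, and keep each one that is disjoint from those kept so far. Let $\cS$ be the resulting family. Every minimal dense set meets a member of $\cS$ that is no larger than itself.

\begin{lem}\label{lem:witness}
If the process disseminates, then $\cN(S)$ holds for some $S\in\cS$.
\end{lem}
\begin{proof}
Let $A_0\subseteq A$ be a minimal disseminating set. By minimality, each $a\in A_0$ has fewer than $j$ neighbours in $A_0$, and so more than $k$ outside it. List $V\setminus A_0$ as $v_1,v_2,\dots$ in an order of activation from $A_0$, and put $D_t=\{v_1,\dots,v_t\}$. For $D\subseteq V\setminus A_0$, define
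\[
D^+=D\cup\{a\in A_0:\deg_D(a)>k\}.
\]
Then $|D^+|\le4|D|$ and $(V\setminus A_0)^+=V$. Let $t$ be least such that $D_t^+$ contains a dense set, and hence a minimal dense set $S_0$. Choose $S\in\cS$ that meets $S_0$ and has $|S|\le|S_0|$.

Let $D$ be the largest subset of $D_t$ attached to $S$. It is a union of components of $G[D_t]$, so it satisfies (N1). The set $S_0$ is connected, and each of its vertices is in or adjacent to $D_t$. Therefore $D$ contains every vertex of $D_t$ that is in or adjacent to $S_0$. This gives $S_0\subseteq D^+$, and so $|D|\ge|S_0|/4\ge\max\{|S|/4,k/2\}$.

It remains to check (N2). Put $D'=D\setminus\{v_t\}$ and $A'=(D')^+\setminus D'$. Each vertex of $D'$ has at least $j$ neighbours in $A_0$ or earlier in $D'$. By the choice of $t$, the set $(D')^+$ is not dense. Hence
\[
j|D'|\le e(D')+e(D',A_0)\le(k+\eps r)(|D'|+|A'|)+e(D',A_0\setminus A').
\]
Now $j-k=r\le k$ and $k|A'|+e(D',A_0\setminus A')\le b(D)$. We conclude that $(1-\eps)r|D'|\le(1+\eps)b(D)$. Since $|D'|\ge|D|-1$ and $|D|\ge k/2\ge1/\eps$, this implies (N2).
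\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(ii)]
Put $\gamma=\eps^2/100$ and $\Sigma=\sum_{S\in\cS}e^{-\gamma K(S)}$. The members of $\cS$ are disjoint, so they are blocked independently. By Lemma~\ref{lem:block}, the probability of dissemination is at most $e^{-\Sigma}$. By Lemmas~\ref{lem:nucleate} and~\ref{lem:witness}, it is also at most
\[
\sum_{S\in\cS}e^{-2\gamma K(S)}\le e^{-\gamma d}\,\Sigma.
\]
Use the first bound if $\Sigma\ge d$, and the second otherwise. In both cases the probability is at most $de^{-\gamma d}\le e^{-\gamma d/2}$, which completes the proof.
\end{proof}

\end{document}
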